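\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tc}{t_{\rm cov}}
\newcommand{\Tc}{T_{\rm cov}}
\newcommand{\tr}{t_{\rm rel}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Var}{Var}

\title{Cover time of supercritical random subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_{n,p}$ be the random subgraph of the hypercube on $n=2^d$ vertices with edge probability $p$. We find the asymptotic cover time of its largest component for all $p\ge c_0/d$, where $c_0>1$ is any constant. This was previously known only above the connectivity threshold $p=1/2$. At and above that threshold we also find the limiting distribution of the time taken to cover.
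\end{abstract}

\section{Introduction}

Write $Q_n$ for the $d$-dimensional hypercube, which has $n=2^d$ vertices, and $Q_{n,p}$ for the spanning subgraph in which the edges of $Q_n$ are present independently with probability $p$. Two thresholds govern its component structure. A giant component appears at $p=1/d$, as shown by Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and, in more detail, by Bollob\'as, Kohayakawa and \L uczak \cite{BKL}. The graph becomes connected at $p=1/2$; see Burtin \cite{Burtin}.

For a simple random walk on a connected graph, let $\Tc$ be the first time at which all vertices have been visited. The cover time is $\tc=\max_u\bE_u\Tc$, where $u$ is the start vertex. Matthews \cite{Matt2} proved that on $Q_n$ the variable $\Tc$ is asymptotic to $n\log n$ and has Gumbel fluctuations. Cooper, Frieze and Pegden \cite{CFP} proved that if $d(2p-1)\ge\theta\log d$ for a constant $\theta>0$, then w.h.p.
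\begin{equation}\label{old}
\tc(Q_{n,p})\sim ndp\,\log\frac{2p}{2p-1}.
\end{equation}
For $p=c/d$ with $c>1$ fixed, Erde, Kang and Krivelevich \cite{EKK} bounded the diameter and mixing time of the giant by polynomials in $d$. Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ} then showed that these have orders $d$ and $d^2$. Their result gives $\tc=O(n\log^2n)$, but to our knowledge the asymptotic value of $\tc$ has not been determined for any supercritical $p\le1/2$.

We improve \eqref{old} in two ways. Theorem \ref{TH1} extends it to all $p$ for which $dp$ exceeds a constant greater than one. Theorem \ref{TH2} refines it to a limit law, on a range of $p$ which contains that of \cite{CFP}.

Put $q=1-p$ and $\e=2p-1$, and let $L$ be the largest component of $Q_{n,p}$. For $dp>1$, define $\lambda\in[0,1)$ by
\begin{equation}\label{lambda}
\lambda e^{-\lambda}=dp\,q^d .
\end{equation}

\begin{theorem}\label{TH1}
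Let $c_0>1$ be constant and let $p=p(d)\ge c_0/d$. Then w.h.p.
\[
\tc(L)\sim
\begin{cases}
\displaystyle ndp\left(1-\frac{\lambda^2}{(dp)^2}\right)\max_{k\in\{1,2,\dots\}}k\log(n\lambda^k)&\text{if }p\le1/2,\\[3ex]
\displaystyle ndp\,\log\frac{2p}{2p-1+1/d}&\text{if }p\ge1/2.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{TH2}
Fix $x\in\mathbb R$. The following limits for the walk on $L$ hold in probability with respect to $Q_{n,p}$, uniformly in the start vertex $u$.
\begin{enumerate}[(a)]
\item If $d\e\to\infty$, then
\[
\bP_u\left(\Tc\le n(dp+1)\log\frac{2p}{2p-1}+\frac{np}{2p-1}\,x\right)\to\exp(-e^{-x}).
\]
\item If $d\e\to\alpha\in\mathbb R$, then
\[
\bP_u\left(\Tc\le\frac{nd}2(\log d+x)\right)\to\exp\left(-e^{-\alpha}\big(e^{e^{-x}}-1\big)\right).
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
For $p\le1/2$, Theorem \ref{TH1} has the following special cases. In the first, $y\in(0,1)$ solves $1-y=e^{-cy}$.
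\[
\tc(L)\sim
\begin{cases}
\dfrac{cy(2-y)}{4(cy-\log c)}\,n\log^2n& p=c/d,\ c>1\text{ constant},\\[2.5ex]
\frac14\,n\log^2n& dp\to\infty,\ p\to0,\\[1.5ex]
\displaystyle\frac p{\log2}\,\max_{k\ge1}k(1+k\log_2q)\;n\log^2n& 0<p<1/2\text{ constant},\\[2.5ex]
\frac12\,nd\,(\log d+d|\e|)& \e\le0,\ \e\to0.
\end{cases}
\]
The first constant is the one found by Cooper and Frieze \cite{CFgiant} for the giant of $G_{n,c/n}$. The third, as a function of $p$, has a corner at each of the points $1-2^{-1/(2k+1)}$, $k\ge1$. Theorem \ref{TH2}(a) applies whenever $Q_{n,p}$ is connected w.h.p., and its case $p=1$ is the limit law of \cite{Matt2}. We do not treat $dp\to1$.

\paragraph{Notation.}
We write $G=Q_{n,p}$ and $c=dp$. Adjacency, connectedness and the degree $d_v$ refer to $G$ unless stated otherwise, whereas $\dist$ is always distance in $Q_n$. For a vertex set $S$, let $\deg(S)=\sum_{v\in S}d_v$, let $e(S)$ count the edges inside $S$, and let $b(S)$ count the edges leaving $S$. Expectation over the graph is $\E$, and $\bP,\bE$ refer to the walk on a given graph. Logarithms without a base are natural. Limits are taken as $d\to\infty$, and w.h.p.\ means with probability $1-o(1)$. The statement that $X\sim Y$ w.h.p.\ means that $X/Y\to1$ in probability. Implied constants may depend on $c_0$ and on other quantities declared to be fixed.

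\section{Background to the cover time proofs}

We run the walk in continuous time, jumping at rate one. This removes periodicity and leaves expected hitting and cover times unchanged. We return to discrete time at the end of Section \ref{SecLaw}.

\subsection{First visit times and capacities}\label{SecFV}

Let $m$ be the number of edges of $L$, let $P$ be the transition matrix, and let $\pi_v=d_v/2m$. The relaxation time $\tr$ is the reciprocal of the least positive eigenvalue of $I-P$. In this subsection we assume
\begin{equation}\label{assume}
m=\Omega(n),\qquad \tr\le d^{50}.
\end{equation}
Both hold w.h.p., by Section \ref{SecProp}.

For a nonempty proper subset $A$ of $L$, let $H_A$ be its hitting time. Define its \emph{capacity} by
\[
\kappa(A)=\frac{2m}{\bE_\pi H_A},\qquad\text{and put}\qquad r_v=\frac1{\kappa(\{v\})}.
\]
Orient the edges arbitrarily. For a function $g$ on $L$, let $\nabla g$ be its increments along edges and let $\pi(g)=\sum_x\pi_xg(x)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the unweighted Euclidean norm and inner product.

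The function $f(x)=\bE_xH_A/2m$ vanishes on $A$. Conditioning on the first jump gives
\begin{equation}\label{poisson}
\sum_{y\sim x}(f(x)-f(y))=\pi_x\qquad(x\notin A).
\end{equation}
Hence $\langle\nabla f,\nabla g\rangle=\pi(g)$ whenever $g$ vanishes on $A$. Taking $g=f$, and then using the Poincar\'e inequality $\sum_xd_x(f(x)-\pi(f))^2\le\tr\|\nabla f\|^2$, we get
\begin{equation}\label{poincare}
\|\nabla f\|^2=\pi(f)=\frac1{\kappa(A)},\qquad
\sum_{x\in L}\Big(f(x)-\frac1{\kappa(A)}\Big)^2\le\frac{d^{50}}{\kappa(A)}.
\end{equation}

By a \emph{flow from $A$} we mean a nonnegative linear combination of unit flows along paths that start in $A$. The next lemma is a form of the Dirichlet and Thomson principles.

\begin{lemma}\label{var}
\begin{enumerate}[(i)]
\item If $g=1$ on $A$ and $\pi(g)<1$, then $\kappa(A)\le\|\nabla g\|^2/(1-\pi(g))^2$.
\item Let $\theta$ be a flow from $A$ whose paths have total weight $D>0$, and let $\mu(x)$ be the weight of the paths ending at $x$. Then $\kappa(A)\ge D^2/(\|\theta\|+d^{25}\|\mu\|)^2$.
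\end{enumerate}
\end{lemma}
\begin{proof}
We have $1-\pi(g)=\langle\nabla f,\nabla(1-g)\rangle$ and
\[
\frac D{\kappa(A)}=\langle\theta,\nabla f\rangle-\sum_x\mu(x)\Big(f(x)-\frac1{\kappa(A)}\Big).
\]
Apply Cauchy--Schwarz and \eqref{poincare} to each identity.
\end{proof}

Put $T=d^{52}$, and let $\cA_A(t)$ be the event that the walk avoids $A$ during $[T,T+t]$. The following consequence of an inequality of Aldous and Brown \cite{AB} takes the place of the first visit time lemma used in \cite{CFP}.

\begin{lemma}\label{first}
Fix $k$. Uniformly over $u\in L$ and $1\le|A|\le k$,
\begin{align}
\bP_u(\cA_A(2m\tau))&\le2\exp\big(-(1-n^{-1/2})\tau\kappa(A)\big)&&(\tau\ge0),\label{fv1}\\
\bP_u(\cA_A(2m\tau))&\sim\exp(-\tau\kappa(A))&&(0\le\tau\le d).\label{fv2}
\end{align}
\end{lemma}
\begin{proof}
The density of the walk at time $T$ with respect to $\pi$ differs from $1$ by at most $2me^{-T/\tr}\le1/n$. So it suffices to estimate $\bP_\pi(H_A>t)$.

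Let $\rho_1\le\rho_2\le\cdots$ be the eigenvalues of $I-P$ restricted to $L\setminus A$. Let $\phi_i$ be corresponding eigenfunctions, extended by zero and orthonormal in $L^2(\pi)$. Then $\bP_\pi(H_A>t)=\sum_i\pi(\phi_i)^2e^{-\rho_it}$. The coefficients sum to at most $1$, and $1-\pi(\phi_1)^2=\Var_\pi\phi_1\le\rho_1\tr$. Thus
\[
(1-\rho_1\tr)e^{-\rho_1t}\le\bP_\pi(H_A>t)\le e^{-\rho_1t}.
\]
Integration gives $0\le1/\rho_1-2m/\kappa(A)\le\tr$. Lemma \ref{var}(i), applied to the indicator of $A$, gives $\kappa(A)=O(d)$. Therefore $2m\rho_1=(1-O(d^{51}/n))\kappa(A)$, and both claims follow.
\end{proof}

Bound $\bP_u(\Tc>T+t)$ by $\min\{1,\sum_v\bP_u(\cA_{\{v\}}(t))\}$ and integrate using \eqref{fv1}. This shows that, for every $\tau>0$,
\begin{equation}\label{UB}
\tc(L)\le T+\frac{2m}{1-n^{-1/2}}\Big(\tau+2\sum_{v\in L}r_ve^{-\tau/r_v}\Big).
\end{equation}

\subsection{Typical properties of $Q_{n,p}$}\label{SecProp}

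We use different arguments for $p\le2/5$ and $p\ge2/5$. For $p\le2/5$, put
\[
\gamma=\log(1/\lambda),\qquad\tau^*=\max_{k\ge1}k(\log n-k\gamma),
\]
and let $k^*$ be an integer attaining the maximum. By \eqref{lambda} we have $\gamma=-\log(cq^d)-\lambda$, so
\begin{equation}\label{gamma}
\gamma\ge c-\log c-1=\Omega(c),\qquad\gamma\le d\log(5/3)\le\tfrac34\log n.
\end{equation}
Comparing $k^*$ with $k^*\pm1$ gives $(2k^*-1)\gamma\le\log n\le(2k^*+1)\gamma$. Together with \eqref{gamma}, this yields $\frac13\log n\le k^*\gamma\le\frac34\log n$. Consequently
\begin{equation}\label{kstar}
k^*=O(d),\qquad n\lambda^{k^*}\ge n^{1/4},\qquad\tau^*\ge\frac{\log^2n}{12\gamma}=\Omega(d).
\end{equation}

The Appendix provides a constant integer $K$ and constants $\eta,\xi>0$ for use in the following definitions and properties. A \emph{trap} is a connected set $S$ with
\[
|S|<Kd\qquad\text{and}\qquad b(S)<d^{2/3}.
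\]
The \emph{depth} $\dep(v)$ is the largest number of vertices on a path that starts at $v$ and lies inside a trap. It is $0$ if no trap contains $v$. A \emph{pendant $k$-tree} is an induced subtree of $L$ with at most $d^2$ vertices, joined to the rest of $L$ by exactly one edge, and containing a $k$-vertex path that starts at an end of that edge. The last vertex of such a path is a \emph{tip}. A vertex $v$ is \emph{low} if $d_v\le\xi d$. Finally, put $h=120$.

If $p\ge c_0/d$, then w.h.p.\ $G$ has the following properties.
\begin{enumerate}[P1.]
\item {\sc Components and conductance.} We have $|L|\ge n/d^2$, and all other components have fewer than $Kd$ vertices. Moreover,
\[
\Phi:=\min\{b(S)/\deg(S):S\subset L,\ 0<\pi(S)\le1/2\}=\Omega(d^{-24}).
\]
\item {\sc Expansion.} Every connected set $S$ with $Kd\le|S|\le d^{100}$ has $b(S)\ge\eta|S|$.
\item {\sc Low vertices.} If $p\ge2/5$, then any two low vertices are at distance more than $2h$, and every vertex outside $L$ is isolated.
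\item {\sc Number of edges.} We have $2m\sim nc(1-\lambda^2/c^2)$. If $p\ge2/5$, then $2m=(1+O(n^{-1/3}))nc$.
\item {\sc Deep vertices.} If $p\le2/5$, then all depths are at most $2\gamma^{-1}\log n$. For each $k\ge1$, at most $n\lambda^k\exp(d^{3/4})$ vertices have depth $k$.
\item {\sc Pendant trees.} If $p\le2/5$, then there are at least $n\lambda^{k^*}e^{-o(d)}$ disjoint pendant $k^*$-trees.
\end{enumerate}
We prove P1 and P2 in Section \ref{AppCond}, P3 and P4 in Section \ref{AppEdges}, P5 in Section \ref{AppDeep}, and P6 in Section \ref{AppPend}. Until the Appendix we assume all six. The inequality $\tr\le2/\Phi^2$ of Sinclair and Jerrum \cite{SJ}, with P1 and P4, gives \eqref{assume}.

\subsection{Hitting times and traps}

The next lemma is the main step for $p\le2/5$. Its proof grows the level sets of a potential, as in the isoperimetric resistance bounds of Benjamini and Kozma \cite{BK} and of Lyons, Morris and Schramm \cite{LMS}. Such arguments lose a constant factor. We avoid the loss by applying them only after the level sets have ceased to be traps.

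\begin{lemma}\label{trap}
Uniformly over $v\in L$, we have $r_v\le\dep(v)+O(d^{-1/5})$.
\end{lemma}
\begin{proof}
Let $f(x)=\bE_xH_v/2m$, and let $S_z=\{x\in L:f(x)\le z\}$ for $z\ge0$. By \eqref{poisson}, each $x\ne v$ has a neighbour at which $f$ is smaller. So $S_z$ is connected and contains $v$. Summing \eqref{poisson} over $L\setminus S_z$ gives
\begin{equation}\label{flux}
\sum_{x\in S_z,\ y\notin S_z,\ x\sim y}(f(y)-f(x))=\pi(L\setminus S_z)\le1.
\end{equation}
All terms are positive. In particular, $f$ changes by at most $1$ along any edge.

We claim that $S_z$ is not a trap when $z\ge\dep(v)$. If it were, we could choose $y\notin S_z$ adjacent to $S_z$, and join $v$ to $y$ by a path with at most $\dep(v)$ edges. This would give $f(y)\le\dep(v)\le z$, a contradiction.

Suppose that $z\ge\dep(v)$ and $|S_z|\le d^{100}$. The claim and P2 give $b(S_z)=\Omega(\max\{d,|S_z|\}^{2/3})$. Harper's inequality \eqref{harper} gives $e(S_z)=O(|S_z|\log d)$. So, for large $d$,
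\begin{equation}\label{iso}
b(S_z)\ge(d+e(S_z))^{3/5}.
\end{equation}
Set $z_0=\dep(v)$. As long as $|S_{z_i}|\le d^{100}$, set $z_{i+1}=z_i+2/b(S_{z_i})$. By \eqref{flux}, at least half of the edges leaving $S_{z_i}$ lie inside $S_{z_{i+1}}$. With $e_i=d+e(S_{z_i})$, inequality \eqref{iso} now gives
\[
e_{i+1}\ge e_i+\tfrac12e_i^{3/5},\qquad z_{i+1}-z_i\le2e_i^{-3/5}.
\]
There are $O(2^{2j/5})$ indices with $2^j\le e_i<2^{j+1}$, and together they increase $z_i$ by $O(2^{-j/5})$. Since $e_0\ge d$, the process stops at some $z=\dep(v)+O(d^{-1/5})$ with $|S_z|>d^{100}$.

If $r_v>z$, then \eqref{poincare} gives $d^{100}(r_v-z)^2\le d^{50}r_v$. As $z=O(d)$, it follows that $r_v\le z+O(d^{-24})$.
\end{proof}

\subsection{Capacities when $p\ge2/5$}

Call $v$ \emph{typical} if $|d_w-c|\le d^{2/3}$ for all $w$ with $1\le\dist(v,w)\le h$. No condition is placed on $d_v$ itself. Call a set \emph{good} if its vertices are typical and their pairwise distances exceed $2h$.

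\begin{lemma}\label{cap}
Let $p\ge2/5$ and fix $k$. Uniformly over $v\in L$ and $A\subset L$ with $1\le|A|\le k$:
\begin{enumerate}[(i)]
\item $r_v\le(1+O(1/d))/d_v$;
\item $\kappa(A)\ge\deg(A)-O(1)$;
\item if $A$ is good, then $(1+1/c)\kappa(A)=\deg(A)+O(d^{-1/3})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By P3, the ball of radius $h$ about $v$ contains at most one low vertex. Let $d_v'$ be the number of neighbours of $v$ that are not low. Then $d_v'=d_v$ if $v$ is low, and $d_v'\ge d_v-1$ otherwise. In either case $d_v'=(1-O(1/d))d_v$.

Define a flow $\theta_v$ as follows. Send one unit from $v$ to each of these $d_v'$ neighbours. A vertex at distance $i$ from $v$, where $1\le i<h$, divides what it receives equally among its non-low neighbours at distance $i+1$. If it receives anything, it has at least $\xi d-h-1$ such neighbours.

Say that an edge has level $i$ if its ends are at distances $i-1$ and $i$ from $v$. A vertex at distance $i$ is joined to $v$ by $i!$ geodesics of $Q_n$. So each edge of level $i$ carries $O(d^{1-i})$, while the whole level carries $d_v'$. Level $1$ therefore contributes $d_v'$ to $\|\theta_v\|^2$, and level $i$ contributes $O(d_v'd^{1-i})$. In the same way, the terminal weights satisfy $\|\mu_v\|^2=O(d^{2-h})$. Lemma \ref{var}(ii) gives
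\begin{equation}\label{capflow}
\kappa(A)\ge\frac{D^2}{\|\sum_{v\in A}\theta_v\|^2+O(d^{-20})},\qquad D=\sum_{v\in A}d_v'.
\end{equation}
Since $\|\theta_v\|^2=(1+O(1/d))d_v'$, this proves (i).

Write $\theta_v=\theta_v'+\theta_v''$, where $\theta_v'$ is the part on level $1$. For $v\ne w$ we have $|\langle\theta_v',\theta_w'\rangle|\le1$ and $|\langle\theta_v',\theta_w''\rangle|\le d\cdot O(1/d)$. Also $\|\theta_v''\|=O(1)$. So the denominator in \eqref{capflow} is $D+O(1)$, which proves (ii).

Now let $A$ be good. The flows $\theta_v$, $v\in A$, have disjoint supports, and $D=\deg(A)$. Each of the $D$ neighbours $w$ of $A$ contributes $1/(d_w-1)=1/c+O(d^{-4/3})$ at level $2$. The denominator in \eqref{capflow} is thus $D(1+1/c+O(d^{-4/3}))$, giving the lower bound in (iii). For the upper bound, let $g=1$ on $A$, let $g(w)=1/d_w$ at neighbours $w$ of $A$, and let $g=0$ elsewhere. No two of these neighbours are adjacent, so
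\[
\|\nabla g\|^2=\sum_w\left(\Big(1-\frac1{d_w}\Big)^2+\frac{d_w-1}{d_w^2}\right)=\sum_w\Big(1-\frac1{d_w}\Big)=D\Big(1-\frac1c+O(d^{-4/3})\Big).
\]
As $\pi(g)=O(d/n)$, Lemma \ref{var}(i) completes the proof.
\end{proof}

The last lemma of this section lets us disregard the first $T$ units of time.

\begin{lemma}\label{early}
Let $p\ge2/5$. If $v\in L$ is low and $u\ne v$, then $\bP_u(H_v\le T)\le2d^{-1/2}$.
\end{lemma}
\begin{proof}
Let $\phi(x)=d^{-\min\{\dist(x,v),h\}/2}$. If $1\le\dist(x,v)<h$, then $x$ is not low, and at most $h$ of its neighbours are closer to $v$. Hence
\[
P\phi(x)\le\Big(\frac h{\xi d}\,d^{1/2}+d^{-1/2}\Big)\phi(x)\le\phi(x).
\]
If $\dist(x,v)\ge h$, then $P\phi(x)\le d^{-(h-1)/2}$. Thus $(P-I)\phi\le d^{-(h-1)/2}$ away from $v$. Optional stopping at $\min\{T,H_v\}$ gives $\bP_u(H_v\le T)\le\phi(u)+Td^{-(h-1)/2}\le2d^{-1/2}$.
\end{proof}

\section{The cover time of the giant. Proof of Theorem \ref{TH1}}

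\subsection{Outline of the proof}

A vertex $v$ is still unvisited at time $2m\tau$ with probability about $e^{-\tau/r_v}$. When $p\le2/5$, about $n\lambda^k$ vertices lie at depth $k$, and visiting all of them requires $\tau\approx k\log(n\lambda^k)$. This competition between the length and the number of pendant paths is the mechanism identified in \cite{CFgiant} for $G_{n,p}$.

When $p\ge2/5$, only the degrees matter. As in \cite{CFP}, we then work with their generating function. Put
\begin{equation}\label{W}
W(\tau)=\sum_{v:\,d_v\ge1}e^{-\tau d_v},\qquad
\E W(\tau)=\big(1-\e+(1+\e)e^{-\tau}\big)^d-(1-\e)^d.
\end{equation}

By passing to subsequences, we may assume that one of the following cases holds. We define $\tau_0$ accordingly.
\begin{description}
\item[Case I:] $p\le2/5$. Let $\tau_0=\tau^*$.
\item[Case II:] $p\ge2/5$ and $d\e$ is bounded above. Let $\tau_0=\log M$, where
\[
M=ndpq^{d-1}=d(p/q)(1-\e)^d=\Omega(d)
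\]
is the expected number of vertices of degree one.
\item[Case III:] $d\e\to\infty$. Let $\tau_0=\log((1+\e)/\e)$, which is at least $\log2$.
\end{description}

We will show that $\tc(L)\sim2m\tau_0$ w.h.p. By P4, this gives Theorem \ref{TH1} at once in Cases I and III. In Case II with $p\le1/2$, we have $n\lambda\sim qM$ and $n\lambda^2\to0$. So the maximum in the theorem is attained at $k=1$ and equals $\log M+O(1)$. In Case II with $p\ge1/2$, both $\log M$ and $\log(2p/(\e+1/d))$ equal $\log d+O(1)$.

\subsection{The upper bound}

\paragraph{Case I.}
Fix $\delta>0$ and let $\tau=(1+2\delta)\tau^*$. If $\dep(v)=k\ge1$, then $k\le2\gamma^{-1}\log n$ by P5. Lemma \ref{trap} and \eqref{kstar} give
\[
\frac\tau{r_v}\ge\frac{(1+\delta)\tau^*}k\ge\log(n\lambda^k)+\frac\delta{24}\log n.
\]
If $\dep(v)=0$, they give $\tau/r_v=\Omega(d^{6/5})$. All $r_v$ are $O(d)$, and there are $O(d)$ possible depths. So, by P5,
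\[
\sum_{v\in L}r_ve^{-\tau/r_v}\le O(d^2)\exp(d^{3/4})\,n^{-\delta/24}+ne^{-\Omega(d^{6/5})}=o(1).
\]
Now \eqref{UB} gives $\tc(L)\le(1+2\delta+o(1))2m\tau^*$, and $\delta$ is arbitrary.

\paragraph{Cases II and III.}
Apply \eqref{UB} with $(1+O(1/d))\tau$ in place of $\tau$, and use Lemma \ref{cap}(i). This gives
\[
\tc(L)\le T+(1+o(1))2m\big(\tau+2W(\tau)\big).
\]
By Markov's inequality, it is enough to find $\tau\sim\tau_0$ with $\E W(\tau)=o(\tau_0)$.

In Case II take $\tau=\tau_0$, which tends to infinity. Since $(1-\e)^{-d}=O(1)$, equation \eqref{W} gives
\[
\E W(\tau)\le(1-\e)^d\big(\exp((1-\e)^{-d})-1\big)=O(1).
\]
In Case III take $\tau=\tau_0+(d\e)^{-1/2}$. Then
\[
\E W(\tau)\le\big(1-\e+\e e^{-1/\sqrt{d\e}}\big)^d\le e^{-\sqrt{d\e}/2}=o(1).
\]

\subsection{The lower bound}

Matthews' inequality (\cite{Matt1}; see \cite[Chapter 11]{LP}) implies that, for any $A\subseteq L$ with $|A|\ge2$,
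\[
\tc(L)\ge\log|A|\cdot\min\{\bE_uH_v:u,v\in A,\ u\ne v\}.
\]
Suppose that $L$ has $N\ge2$ disjoint pendant $k$-trees, and let $A$ contain one tip from each. To reach a tip from outside its tree, the walk must cross $k$ bridges in turn. The expected time to cross a bridge with $j$ edges beyond it is $2m-2j-1$, and here $j<d^2$. Therefore
\begin{equation}\label{LB}
\tc(L)\ge(2m-2d^2)\,k\log N.
\end{equation}

\paragraph{Case I.}
By P6 and \eqref{kstar}, we can take $k=k^*$ and $\log N\ge(1-o(1))\log(n\lambda^{k^*})$. Then \eqref{LB} gives $\tc(L)\ge(1-o(1))2m\tau^*$.

\paragraph{Case II.}
The degrees within one class of the bipartition of $Q_n$ are independent. So the number of vertices of degree one in that class is binomial with mean $M/2$, and it is at least $M/4$ w.h.p. By P3, each such vertex is a pendant $1$-tree. Thus \eqref{LB} gives $\tc(L)\ge(1-o(1))2m\log M$.

\paragraph{Case III.}
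Here $np/\e=o(m\tau_0)$, so the lower bound follows from Theorem \ref{TH2}(a). The proof of that theorem, given next, does not use Theorem \ref{TH1}. \qed

\section{The limit law. Proof of Theorem \ref{TH2}}\label{SecLaw}

We show that the number of unvisited vertices is asymptotically Poisson. Computing its factorial moments from capacities of finite sets is an established method; see Hartung and Klippel \cite{HK} for random regular graphs. In our setting the vertices have very unequal survival probabilities, so we first study these.

\subsection{The survival weights}

Let
\begin{align*}
\tau&=\log\frac{1+\e}\e+\frac x{d\e},&\nu&=e^{-x}&&\text{in part (a)},\\
\tau&=\log d+x,&\nu&=e^{-\alpha}\big(e^{e^{-x}}-1\big)&&\text{in part (b)}.
\end{align*}
In both parts $1/2\le\tau\le2\log d$ for large $d$, and $q+pe^{-\tau}=\frac12+O(1/d)$. Put $\omega_v=e^{-\tau d_v}$ if $d_v\ge1$, and $\omega_v=0$ otherwise. Write $W=W(\tau)=\sum_v\omega_v$.

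By \eqref{W}, $\E W\to\nu$. Also $\E\sum_v\omega_v^2=\E W(2\tau)\to0$. Indeed, this is at most $((1+\e)^{-1}+O(1/d))^d$ in part (a), and it is $O(1/d)$ in part (b). The weights within each class of the bipartition are independent, so $\Var W\le2\E W(2\tau)$. Hence, in probability,
\begin{equation}\label{Wconc}
W\to\nu,\qquad\sum_v\omega_v^2\to0.
\end{equation}

Let $W_1$ be the sum of $\omega_v$ over vertices that are not typical. Let $W_2$ be the sum of $\omega_v\omega_w$ over pairs with $1\le\dist(v,w)\le2h$. Given the edges at $v$, the degree of any other vertex is within $1$ of a ${\rm Bin}(d-1,p)$ variable. Hoeffding's inequality therefore gives $\E W_1\le d^{O(1)}e^{-\Omega(d^{1/3})}\E W$. Two distinct vertices share at most one edge, so
\[
\E\,\omega_v\omega_w\le(q+pe^{-\tau})^{2d-2}=O(n^{-2}),
\]
and thus $\E W_2\le d^{O(1)}/n$. It follows that w.h.p.
\begin{equation}\label{Wbad}
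W_1+W_2\le\exp(-d^{1/4}).
\end{equation}

\subsection{The number of unvisited vertices}

Let $t=2m(1+1/c)\tau$, and let $U$ be the set of vertices of $L$ not visited during $[T,T+t]$. Fix $k$. By \eqref{fv2}, Lemma \ref{cap} and the bound $\tau\le2\log d$, we have for $|A|=k$
\begin{equation}\label{joint}
\bP_u(A\subseteq U)\sim\prod_{v\in A}\omega_v\quad\text{if $A$ is good},\qquad
\bP_u(A\subseteq U)\le d^{O(1)}\prod_{v\in A}\omega_v\quad\text{always}.
\end{equation}
By \eqref{Wconc} and P3, the sum of $\prod_{v\in A}\omega_v$ over all $k$-subsets of $L$ tends to $\nu^k/k!$. The sets that are not good contribute $O(W_1+W_2)$ to this sum. By \eqref{Wbad}, their contribution is still $o(1)$ after multiplication by $d^{O(1)}$. So $\bE_u\binom{|U|}k\to\nu^k/k!$ for each $k$. The Bonferroni inequalities give
\[
\bP_u(U=\emptyset)\to e^{-\nu}
\]
in probability, uniformly in $u$.

The events $\{U=\emptyset\}$ and $\{\Tc\le T+t\}$ differ only if some vertex of $U$ was visited before time $T$. By the Markov property at time $T$,
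\[
\bP_u(H_v\le T,\ v\in U)\le\bP_u(H_v\le T)\,\max_{u'}\bP_{u'}(\cA_{\{v\}}(t-T)).
\]
As in \eqref{joint}, the last factor is $O(\omega_v)$ for typical $v$, and at most $d^{O(1)}\omega_v$ in general. We sum over $v$ in four groups.
\begin{itemize}
\item Vertices that are not typical contribute $o(1)$, by \eqref{Wbad}.
\item The vertex $u$, if typical, contributes $O(\omega_u)=o(1)$, by \eqref{Wconc}.
\item The other typical low vertices contribute $O(d^{-1/2}W)$, by Lemma \ref{early}.
\item The remaining vertices have $\omega_v\le e^{-\xi d/2}$. Since $\sum_v\bP_u(H_v\le T)\le T+1$, they contribute $o(1)$.
\end{itemize}
Hence $\bP_u(\Tc\le T+t)\to e^{-\nu}$.

By P4, $T+t=n(dp+1)\tau+O(n^{3/4})$. This is the time appearing in Theorem \ref{TH2}, with $x+o(1)$ in place of $x$. The number of jumps made by time $T+t$ is $T+t+O(n^{3/4})$ with probability $1-o(1)$, and the coefficient of $x$ in the theorem is at least $n/2$. Since $e^{-\nu}$ is continuous in $x$, monotonicity in $x$ gives the theorem for the discrete-time walk. \qed

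\section{Appendix: Conductance and other properties of $Q_{n,p}$}

\subsection{Counting trees and forests}

Harper's inequality \cite{Har} says that any vertex set $S$ satisfies
\begin{equation}\label{harper}
\#\{\text{edges of $Q_n$ leaving }S\}\ge|S|(d-\log_2|S|).
\end{equation}
Equivalently, $S$ spans at most $\frac12|S|\log_2|S|$ edges of $Q_n$. If $|S|\le d^{100}$, then at least $d'|S|$ edges of $Q_n$ leave $S$, where $d'=d-100\log_2d$.

Let $a_j=j^{j-1}/j!\le e^j$ and $F(x)=\sum_{j\ge1}a_jx^j$. For $0\le x\le1/e$, the value $F(x)$ is the solution in $[0,1]$ of $Fe^{-F}=x$. In particular $\lambda=F(cq^d)$.

We use the standard count of subtrees, as in \cite{BFM}. There are $j^{j-2}$ trees on $\{1,\dots,j\}$. Place vertex $1$ at a given vertex $v$ of $Q_n$ and assign a coordinate direction to each edge. Every $j$-vertex subtree containing $v$ arises in exactly $(j-1)!$ ways. So there are at most $a_jd^{j-1}$ such subtrees. Moreover, given a set of at least $D+j$ directions, at least $a_jD^{j-1}$ of these subtrees use distinct directions from that set.

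A forest is \emph{rooted at} a set $R$ if it contains $R$ and each of its trees has exactly one vertex in $R$. Multiplying the upper bound over the roots gives, for $0\le z\le1/(ec)$,
\begin{equation}\label{forest}
\sum_{\Gamma\subseteq Q_n\text{ rooted at }R}p^{|E(\Gamma)|}z^{|V(\Gamma)|}\le\left(\frac{F(cz)}c\right)^{|R|}.
\end{equation}

For $p\le2/5$, put $\lambda'=F(cq^{d'})$. The argument $cq^{d'}$ stays below a constant smaller than $1/e$. On this range $xF'(x)/F(x)=1/(1-F(x))$ is bounded, so
\begin{equation}\label{lprime}
\lambda'=\lambda e^{O(p\log d)}.
\end{equation}

\subsection{Conductance of the giant}\label{AppCond}

We prove P1 and P2. For $p=c/d$ with $c$ fixed, much sharper conductance bounds are known \cite{EKK,ADLZ}. We need a bound for all $p\ge c_0/d$, and obtain it by the sprinkling method of \cite{AKS,BKL}, with components cut into pieces as in \cite{EKK}.

Choose a constant $\sigma\in(0,1/4)$ for which
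\[
\beta:=\sup_{c\ge c_0}ce^{1-(1-3\sigma)c}<1.
\]
Write $G=G_1\cup G_2$, where $G_1,G_2$ are independent random subgraphs of $Q_n$ with edge probabilities $p_1$ and $p_2=\sigma/d$. Then $p_1\ge p-p_2\ge(1-\sigma)p$. Let $b_1(S)$ count the edges of $G_1$ leaving $S$.

\paragraph{Step 1: Small sets.}
For a fixed set $S$ of size $s\le d^{100}$, and $d$ large,
\begin{equation}\label{mgf}
\E\,\sigma^{b_1(S)}\le\exp(-(1-\sigma)p_1d's)\le e^{-(1-3\sigma)cs}.
\end{equation}
Sum over spanning trees, and note that edges inside $S$ are independent of those leaving it. The expected number of $G$-connected sets of size $s$ with $b_1(S)<\eta s$ is then at most
\[
n(ec)^s\sigma^{-\eta s}e^{-(1-3\sigma)cs}\le n(\beta\sigma^{-\eta})^s.
\]
Choose $\eta>0$ with $\beta\sigma^{-\eta}<1$, and then $K$ with $(\beta\sigma^{-\eta})^K<1/2$. Summing over $s\ge Kd$ shows that w.h.p.
\begin{equation}\label{exp1}
b_1(S)\ge\eta|S|\quad\text{for all $G$-connected $S$ with }Kd\le|S|\le d^{100}.
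\end{equation}
This proves P2.

Let $B$ be the union of the components of $G_1$ with at least $Kd$ vertices. By \eqref{exp1}, each of them has more than $d^{100}$ vertices. Also,
\begin{equation}\label{meet}
\text{every $G$-connected set with at least $Kd$ vertices meets $B$.}
\end{equation}
To see this, suppose that a $G$-connected set of exactly $Kd$ vertices misses $B$. The union of the $G_1$-components meeting it is $G$-connected, has size between $Kd$ and $(Kd)^2$, and has $b_1=0$. This contradicts \eqref{exp1}.

\paragraph{Step 2: Every vertex is close to $B$.}
Let $R$ be the set of $\binom d2$ vertices at distance two from a given vertex. Suppose $R$ misses $B$. Then the $G_1$-components meeting $R$ have at most $Kd^3$ vertices in total, are spanned by a forest rooted at $R$, and are left by no edge of $G_1$. By \eqref{mgf}, and \eqref{forest} with $z=e^{-(1-3\sigma)c}$, this has probability at most $c^{-|R|}=o(1/n)$. So w.h.p.\ every vertex is within distance two of $B$. In particular $|B|\ge n/d^2$.

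\paragraph{Step 3: Sprinkling.}
A connected subgraph of $Q_n$ with at least $s$ vertices can be partitioned into connected sets of sizes between $s$ and $2ds$. Indeed, root a spanning tree, and repeatedly remove a minimal subtree of descendants with at least $s$ vertices. Add any leftover vertices to the last set removed.

Condition on a graph $G_1$ in which the components of $B$ have more than $d^{100}$ vertices and the conclusion of Step 2 holds. Partition $B$ into $G_1$-connected \emph{pieces} of sizes between $d^9$ and $2d^{10}$. Assign each vertex of $Q_n$ to a piece within distance two, using its own piece if it lies in $B$.

Consider a family of $j\ge1$ pieces containing at most half of all the pieces. The set of vertices assigned to it and the complement of this set both have size at least $jd^9$. By \eqref{harper}, at least $jd^9$ edges of $Q_n$ join these two sets. Extend each such edge by at most two edges at either end, to a walk from a piece in the family to a piece outside it. Any edge lies on $O(d^2)$ of these walks, so we can select $\Omega(jd^7)$ that are edge-disjoint. They lie in $G_2$ independently, each with probability at least $(\sigma/d)^5$. By Chernoff's bound, the probability that fewer than $j$ do so is $e^{-\Omega(jd^2)}$.

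There are at most $n^j$ families of size $j$. So w.h.p.\ every such family is joined to the other pieces by $j$ edge-disjoint walks in $G$. In particular, $B$ lies in one component of $G$. By \eqref{meet}, all other components have fewer than $Kd$ vertices, so this component is $L$.

\paragraph{Step 4: Arbitrary cuts.}
Partition $L$ into $G$-connected \emph{cells} of sizes between $Kd$ and $2Kd^2$. Let $S$ be a nonempty proper subset of $L$, and put $b=b(S)$. Say that a piece or cell is \emph{split} if it meets both $S$ and $L\setminus S$. A split set contains an edge of the cut, so at most $b$ pieces and at most $b$ cells are split.

Let $S'$ be a side of the cut containing the smaller number of whole pieces, say $j$. Each of the $j$ walks given by Step 3 either crosses the cut or ends in a split piece. As the walks are edge-disjoint, $j\le b+2d^{11}b$. Hence
\[
|S'\cap B|\le2d^{10}(j+b)=O(d^{21}b).
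\]
By \eqref{meet}, each cell contained in $S'$ has a vertex of $S'\cap B$. Therefore $|S'|\le2Kd^2(b+|S'\cap B|)=O(d^{23}b)$, and $\deg(S')=O(d^{24}b)$. This completes the proof of P1.

\subsection{Low vertices and the number of edges}\label{AppEdges}

\paragraph{Proof of P3.}
Choose $\xi>0$ so small that $\mathbb P({\rm Bin}(d-1,2/5)\le\xi d)\le0.7^d$ for large $d$. The expected number of pairs of low vertices within distance $2h$ is at most $nd^{O(1)}0.49^d=o(1)$.

Suppose there is no such pair. Any component with an edge then contains a vertex $w$ that is not low, and $w$ has at least $\xi d-1$ neighbours that are not low. A vertex other than $w$ is adjacent to at most two of them. So the component has $\Omega(d^2)$ vertices, and by P1 it is $L$.

\paragraph{Proof of P4.}
By Chernoff's bound, $2|E(G)|=(1+O(n^{-1/3}))nc$ w.h.p. For $p\ge2/5$, the claim now follows from P3.

Let $p\le2/5$, and let $Y$ count the edges in components with fewer than $Kd$ vertices. By P1, $m=|E(G)|-Y$ w.h.p. Changing one edge alters $Y$ by $O(d^2)$, so the bounded differences inequality gives $|Y-\E Y|\le n^{2/3}$ w.h.p.

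Write $\E Y=\rho nc/2$. Here $\rho$ is the probability that the component of a given edge $xy$ has fewer than $Kd$ vertices, conditional on that edge being present. Since $\lambda/c\le1/c_0$, it suffices to show that $\rho=\lambda^2/c^2+o(1)$. Applying \eqref{forest} with $R=\{x,y\}$ and $z=q^{d'}$ gives $\rho\le(\lambda'/c)^2$. This settles the case $c\to\infty$.

Passing to a subsequence, we may now assume that $c$ converges. Then $\lambda'\sim\lambda$ by \eqref{lprime}, which gives the upper bound. For the lower bound, the size of the component is stochastically dominated by the total size of two independent branching processes with ${\rm Bin}(d,p)$ offspring. This offspring law converges to a Poisson law. So each process has fewer than $Kd/2$ individuals with probability at least $F(ce^{-c})/c-o(1)$, where $F(ce^{-c})/c=\lambda/c+o(1)$ is the ${\rm Poisson}(c)$ extinction probability.

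\subsection{The number of deep vertices}\label{AppDeep}

We prove P5. Let $p\le2/5$. A fixed set $S$ with $|S|<Kd$ is left by $N$ edges of $Q_n$, where $d'|S|\le N\le Kd^2$. Since $p\le q$,
\[
\mathbb P(b(S)<d^{2/3})\le q^N\sum_{i<d^{2/3}}N^i\le q^{d'|S|}\exp(O(d^{2/3}\log d)).
\]
Let $N_k$ count the vertices of depth at least $k$. If $v$ is such a vertex, then some trap is spanned by a $k$-vertex path from $v$ together with a forest rooted at the vertices of that path. By \eqref{forest},
\[
\E N_k\le n(dp)^{k-1}(\lambda'/c)^k\exp(O(d^{2/3}\log d)).
\]
Let $k_1=\lfloor2\gamma^{-1}\log n\rfloor+1$. By \eqref{gamma}, $k_1=O(d)$ and $k_1p=O(1)$. So \eqref{lprime} gives
\[
\E N_k\le n\lambda^k\exp(O(d^{2/3}\log d))\qquad(1\le k\le k_1).
\]
In particular $\E N_{k_1}\le n^{-1+o(1)}$. Markov's inequality and a union bound over $k\le k_1$ give P5.

\subsection{The number of pendant trees}\label{AppPend}

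We prove P6. Let $p\le2/5$ and $k=k^*$. Split $Q_n$ along the last coordinate into subcubes $Q^0$ and $Q^1$. Apply P1 in dimension $d-1$, with $(1+c_0)/2$ in place of $c_0$. W.h.p.\ the largest component $L^1$ of $G[Q^1]$ has at least $n/(2d^2)$ vertices, and then $L^1\subseteq L$ whenever $G$ satisfies P1. Condition on a graph $G[Q^1]$ with $|L^1|\ge n/(2d^2)$.

Let $X$ count the components $\Gamma$ of $G[Q^0]$ such that
\begin{itemize}
\item $\Gamma$ is a tree with at most $d^2$ vertices;
\item exactly one edge $ww'$ of $G$ joins $\Gamma$ to $Q^1$, and $w'\in L^1$;
\item $\Gamma$ contains a $k$-vertex path starting at $w$.
\end{itemize}
When $L^1\subseteq L$, these components are disjoint pendant $k$-trees.

\paragraph{Expectation of $X$.}
Fix one of the $|L^1|$ choices of $w$. A given tree $\Gamma\subseteq Q^0$ of the required shape, with $s$ vertices, is counted with attachment vertex $w$ with probability at least $p^sq^{ds}$.

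We construct such trees from a path $w=w_1,\dots,w_k$ and trees $\Gamma_i\ni w_i$ with $j_i\le\ell:=\lceil\log d\rceil$ vertices. The total size is $O(d\log d)$. As this may exceed $d$, directions have to be reused, and we prevent collisions as follows. Divide $1,\dots,k$ into $O(\sqrt d)$ blocks of at most $\lceil\sqrt d\rceil$ consecutive indices. Reserve a different fixed direction for each path edge joining two blocks. Within a block, give distinct unreserved directions to all path edges and all edges of the $\Gamma_i$. Vertices in one block are then distinct, and vertices in different blocks differ in a reserved coordinate.

At any stage only $O(\sqrt d\log d)$ directions are unavailable. So, for some $D=d-O(\sqrt d\log d)$, the number of constructions with given $j_1,\dots,j_k$ is at least
\[
d^{-O(\sqrt d)}\prod_{i=1}^ka_{j_i}D^{j_i}.
\]
Here $\Gamma_i$ supplies a factor $a_{j_i}D^{j_i-1}$, and the path edge entering $w_i$ supplies a factor $D$ unless $i$ is first in its block. A tree $\Gamma$ is constructed at most $d^2$ times, since $\Gamma$ and $w_k$ determine the construction. Hence
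\[
\E X\ge ne^{-o(d)}\Big(\sum_{j\le\ell}a_j(Dpq^d)^j\Big)^k.
\]
We have $(D/d)^\ell\to1$ and $cq^d\le c_0e^{-c_0}<1/e$. So the inner sum is $(1-o(1))F(cq^d)=(1-o(1))\lambda$. By \eqref{kstar},
\[
\E X\ge n\lambda^ke^{-o(d)}\ge n^{1/4-o(1)}.
\]

\paragraph{Variance of $X$.}
For an edge $e$ of $Q_n$ not inside $Q^1$, let $X^{(e)}$ be the value of $X$ after resampling $e$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var X\le\sum_e\E(X-X^{(e)})_+^2$. Resampling $e$ can destroy only those counted components that contain an end of $e$, and there are at most two of these. At most $d^3X$ edges have an end in a counted component. Thus $\Var X\le4d^3\E X$. Chebyshev's inequality gives $X\sim\E X$ w.h.p., which proves P6.

\end{document}
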